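# A short proof of Lipschitz stability of optimal transport between Hölder densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caja-Lopez, Delgadino and Kitagawa proved that optimal maps and plans between positive Hölder densities on smooth uniformly convex domains are Lipschitz functions of the marginals for the distance $W_2$. The difficulty is a uniform bound on the Hessian of the Brenier potential up to the boundary. Existing proofs take this bound from the boundary regularity theory of Caffarelli and Chen–Liu–Wang. We prove the theorem, Hessian bound included, from three short lemmas and classical facts about smooth solutions.

## 1. Introduction

Given probability densities $f_i$ on $\Omega$ and $g_i$ on $\Omega^*$, let $T_i=\nabla\phi_i$ and $\pi_i$ be the optimal map and plan from $f_i$ to $g_i$ for the quadratic cost.

**Theorem 1.** *Let $0<\alpha<1$, and let $\Omega,\Omega^*\subset\mathbb R^d$ be bounded convex domains with $C^{1,\alpha}$ boundaries. Let $f_0\in C^{0,\alpha}(\overline\Omega)$ and $g_0\in C^{0,\alpha}(\overline{\Omega^*})$ be probability densities bounded below by $a>0$. Then, for all probability densities $f_1$ on $\Omega$ and $g_1$ on $\Omega^*$,*
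$$\|T_1-T_0\|_{L^2(f_1)}+W_2(\pi_0,\pi_1)\le C\big(W_2(f_0,f_1)+W_2(g_0,g_1)\big),$$
*where $C$ depends only on $\Omega,\Omega^*,\alpha,a,\|f_0\|_{C^{0,\alpha}}$ and $\|g_0\|_{C^{0,\alpha}}$.*

If $f_1\ge a$, then $\|\cdot\|_{L^2(\Omega)}\le a^{-1/2}\|\cdot\|_{L^2(f_1)}$. So Theorem 1 contains both estimates of [CDK, Theorem 1.1], with the stated dependence of the constant. That theorem also assumes that $f_1,g_1$ are Hölder and that the domains are uniformly convex, of class $C^{3,\alpha}$ and $C^{2,\alpha}$.

### Previous proofs

The proof in [CDK] differentiates the potential along a path of densities by the implicit function theorem, and then makes an energy estimate for the linearized equation. Balakrishnan and Manole [BM], extending [MBNW], have a short duality argument that replaces these steps and needs regularity of $\phi_0$ only.

Both arguments require a bound $M^{-1}I\le D^2\phi_0\le MI$ on all of $\Omega$. In [BM] it is a hypothesis. In [CDK] it is deduced from Caffarelli's global $C^{1,\delta}$ theorem [C1] and the global $C^{2,\alpha}$ theorem of Chen, Liu and Wang [CLW], with a second implicit function argument to make $M$ uniform. The bound cannot be avoided, since the stability estimate implies it (see the final remark).

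The simplest known complete proof is therefore [BM] together with a uniform global $C^{2,\alpha}$ theorem for Hölder densities. The proofs of that theorem in [C2] and [CLW] each exceed forty pages. They use centred sections, uniform density, tangential regularity, uniform obliqueness and a perturbation argument. Collins and Tong [CT] simplified this theory and extended it to $C^{1,\alpha}$ domains using a monotonicity formula. Their route still uses Caffarelli's theory of sections and an obliqueness estimate, together with an analysis of homogeneous blow-ups.

### What is new

The statement of Theorem 1 follows from [BM] and [CT]. Our contribution is a short proof that uses none of the theory just described.

Call the data $(\Omega,\Omega^*,f,g)$ **$K$-admissible** if:

- each domain is convex, has diameter at most $K$, and contains a ball of radius $1/K$;
- $f$ and $g$ are probability densities with values in $[1/K,K]$;
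- $f$, $g$ and the outer unit normals $\nu,\nu^*$ have $\alpha$-Hölder seminorms at most $K$.

Call the data **smooth** if the domains are $C^\infty$ and uniformly convex, and the densities are positive and $C^\infty$ up to the boundary.

**Theorem 2.** *For smooth $K$-admissible data, the Brenier potential satisfies $C^{-1}I\le D^2\phi\le CI$ on $\overline\Omega$, with $C=C(d,\alpha,K)$.*

The idea is to let the unknown optimal bound $M$ enter the estimates polynomially. At distances below a negative power of $M$, the boundaries are almost flat and the densities almost constant, even after affine normalization. A blow-up shows that the Hessian is constant there up to a bounded factor (Lemma 5). Obliqueness is automatic at this scale. A computation in polar coordinates shows that in descending to a scale $\ell$, the convexity of $\phi$ deteriorates more slowly than any power of $\ell$ (Lemma 4). Together these give $M\le C\sqrt M$.

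### Results quoted

Besides Brenier's theorem [B] and Liouville's theorem for harmonic functions, we use three classical facts.

1. **John's lemma** [F]. For every convex body $S\subset\mathbb R^d$ there are a point $p$ and an invertible matrix $L$ with $p+L\overline B_1\subset S\subset p+L\overline B_d$.
2. **The Jörgens–Calabi–Pogorelov theorem** [P, F]. A convex $C^2$ function on $\mathbb R^d$ whose Hessian has constant positive determinant is a quadratic polynomial.
3. **Smooth solvability** (Delanoë [D], Urbas [U]; see [TW, Theorems 1.1–1.3]). For smooth data, $\phi\in C^\infty(\overline\Omega)$ and $\nabla\phi:\overline\Omega\to\overline{\Omega^*}$ is a diffeomorphism.

The estimates behind the third fact depend on two derivatives of the densities, so they give no bound for Hölder data. We use that fact only qualitatively.

### Notation

For smooth data put $T=\nabla\phi$ and $H=D^2\phi$, so that $\det H=f/(g\circ T)$. Let $\psi$ be the Legendre transform of $\phi$, so that $\nabla\psi=T^{-1}$. Define
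$$G(x,y)=\phi(x)+\psi(y)-x\cdot y,\qquad s(x,x')=(x-x')\cdot(Tx-Tx').$$
The function $G$ is nonnegative, convex in each variable, and zero exactly when $y=Tx$. It satisfies
$$G(x,y')+G(x',y)=G(x,y)+G(x',y')+(x-x')\cdot(y-y').\tag{1}$$
In particular $s(x,x')=G(x,Tx')+G(x',Tx)$.

## 2. Theorem 2 implies Theorem 1

For smooth $K$-admissible data, Theorem 2 and Taylor's formula for $\psi$ give $M=M(d,\alpha,K)$ such that $T$ is $M$-Lipschitz and
$$\frac1{2M}|y-Tx|^2\le G(x,y)\le\frac M2|y-Tx|^2\qquad\text{on }\Omega\times\Omega^*.\tag{2}$$

**Approximation.** These bounds extend to $(\Omega,\Omega^*,f_0,g_0)$. Assume $0\in\Omega$, and let $\rho$ be the Minkowski gauge of $\Omega$. For even mollifiers $\eta_j$, put
$$\rho_j=\rho*\eta_j+|x|^2/j\ \ge\rho.$$
The domains $\{\rho_j<1\}\subset\Omega$ are smooth and uniformly convex, and they eventually contain each compact subset of $\Omega$. Their normals are uniformly $\alpha$-Hölder, because near $\partial\Omega$ the $\rho_j$ are bounded in $C^{1,\alpha}$ and $|\nabla\rho_j|$ is bounded below.

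Approximate $\Omega^*$ in the same way. Extend the densities to $\mathbb R^d$ with the same bounds, then mollify, restrict and normalize. For large $j$ this gives smooth $K$-admissible data, with $K$ depending only on the quantities listed in Theorem 1.

By Arzelà–Ascoli, a subsequence of the normalized potentials and their Legendre transforms converges in $C^1_{\rm loc}$. The limit potential is convex and its gradient pushes $f_0$ to $g_0$, so this gradient is $T_0$. Thus $T=T_0$ is $M$-Lipschitz and satisfies (2).

**Stability.** We use the idea of [BM]. The function $G$ differs from $|x-y|^2/2$ by a function of $x$ plus a function of $y$. Hence $\pi_1$ minimizes $\int G$ among couplings of $f_1$ and $g_1$.

Let $P$ be the optimal map from $f_0$ to $f_1$, and $Q$ the one from $g_0$ to $g_1$. Comparing $\pi_1$ with $(P,Q\circ T_0)_\#f_0$ and using (2), we get
$$\|T_1-T_0\|_{L^2(f_1)}\le M\|Q\circ T_0-T_0\circ P\|_{L^2(f_0)}\le MW_2(g_0,g_1)+M^2W_2(f_0,f_1).$$
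Coupling $(x,T_0x)$ with $(Px,T_1Px)$ gives
$$W_2(\pi_0,\pi_1)\le(1+M)W_2(f_0,f_1)+\|T_1-T_0\|_{L^2(f_1)}.\qquad\square$$

It remains to prove Theorem 2. For $d=1$ it follows from $H=f/(g\circ T)$, so let $d\ge2$. From now on the data are smooth and $K$-admissible, and $c,C,\delta$ denote positive constants depending only on $d,\alpha,K$. The hypotheses are symmetric in source and target. They imply $G,s\le K^2$ and $|E|\le K^2|T(E)|$ for Borel sets $E\subset\overline\Omega$.

## 3. Consequences of John's lemma

Consider the convex bodies
$$S(y,h)=\{x\in\overline\Omega:G(x,y)\le h\},\qquad S^*(x,h)=\{y\in\overline{\Omega^*}:G(x,y)\le h\}.$$

**Lemma 3.** *For $x,x'\in\overline\Omega$, $y\in\overline{\Omega^*}$, $h>0$ and $0<\lambda\le1$:*

- (a) $|S(y,h)|\le Ch^{d/2}$;
- (b) $s(x,x')\le C\,G(x,Tx')$;
- (c) $s(x'+\lambda(x-x'),x')\ge c\lambda^Cs(x,x')$;
- (d) $|x-x'|+|Tx-Tx'|\le Cs(x,x')^{\delta/2}$.

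Part (d) is a form of Caffarelli's theorem [C1]. The use of an inequality like (b) to obtain power growth follows Forzani and Maldonado [FM].

*Proof.* (a) Apply John's lemma to $S=S(y,h)$ and put $E=p+LB_{1/2}$, so that $|S|\le C|E|$. The convex function $\xi\mapsto G(p+L\xi,y)$ takes values in $[0,h]$ on $B_1$. Its gradient is therefore at most $2h$ on $B_{1/2}$, that is,
$$|L^{\mathsf T}(Tz-y)|\le2h\qquad(z\in E).\tag{3}$$
Hence $|E|\le C|T(E)|\le Ch^d/|E|$, which proves (a).

(b) Let $x\ne x'$. Take $y=Tx'$ and $h=G(x,y)$, and write $s=s(x,x')$. Then $x,x'\in S$. For $z\in E$, (3) and the inclusion $S\subset p+L\overline B_d$ give
$$|(Tz-y)\cdot(x-x')|\le4dh,\qquad |(Tz-y)\cdot(x-z)|\le4dh.$$
By (1), the second inequality yields
$$G(x,Tz)\le G(x,y)+(x-z)\cdot(y-Tz)\le5dh.$$
Thus $T(E)\subset S^*(x,5dh)$.

Consider the linear function $w\mapsto w\cdot(x-x')$. It varies by at most $8dh$ on $T(E)$. It varies by at least $s$ on $S^*(x,5dh)$, which contains $Tx$ and $Tx'$. The volume of a convex body is at least $1/d$ times its width in a given direction times the area of any perpendicular cross-section. Therefore
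$$|S(y,h)|\le C|T(E)|\le C\frac hs|S^*(x,5dh)|\le C\frac hs|S^*(x,h)|,$$
where the last step follows by contracting about $Tx$.

Exchanging source and target, with $(y,Tx)$ in place of $(x,x')$, leaves $h$ and $s$ unchanged and gives $|S^*(x,h)|\le C(h/s)|S(y,h)|$. The two inequalities imply $s\le Ch$.

(c) Put $x_\lambda=x'+\lambda(x-x')$ and $\gamma(\lambda)=G(x_\lambda,Tx')$. Then
$$\lambda\gamma'(\lambda)=s(x_\lambda,x')=\gamma(\lambda)+G(x',Tx_\lambda).$$
By (b), each term on the right is at least a fixed fraction of the sum. So $(1+\delta)\gamma\le\lambda\gamma'\le C\gamma$ for some $\delta\in(0,1]$. Integrating,
$$\lambda^C\gamma(1)\le\gamma(\lambda)\le\lambda^{1+\delta}\gamma(1).\tag{4}$$
The lower bound and (b) give (c).

(d) Put $v=Tx-Tx'$ and $s=s(x,x')$. For $z\in\Omega$, (1) and (4) give
$$\lambda(z-x')\cdot v\le G(x'+\lambda(z-x'),Tx')+G(x',Tx)\le C\lambda^{1+\delta}+s.$$
Exchanging $x$ and $x'$ gives the same bound for $-\lambda(z'-x)\cdot v$, for any $z'\in\Omega$. Adding, and using $(x-x')\cdot v\ge0$, we get
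$$(z-z')\cdot v\le C(\lambda^\delta+s/\lambda).$$
Since $\Omega$ contains a ball of radius $1/K$, the choice $\lambda=\sqrt s/K$ gives $|v|\le Cs^{\delta/2}$. The bound on $|x-x'|$ follows by symmetry. $\square$

## 4. Almost uniform convexity

**Lemma 4.** *For each $\varepsilon>0$ there is $c_\varepsilon=c_\varepsilon(d,\alpha,K)>0$ such that $s(x,x')\ge c_\varepsilon|x-x'|^{2+\varepsilon}$ for all $x,x'\in\overline\Omega$.*

This is the dual form of the $C^{1,1-\varepsilon}$ estimate of Savin and Yu [SY] (in the plane) and Collins and Tong [CT]. The sets $D_r$ below and the almost monotonicity of $r^{-d}|D_r|$ come from [CT]. We obtain the monotonicity in the form of a second moment bound, (6), which controls the shape of $D_r$ directly.

*Proof.* By continuity we may take $x'\in\Omega$. Translate the domains so that $x'=0$ and $Tx'=0$. The function $s(x)=x\cdot Tx$ increases along rays, since $x\cdot\nabla s=s+x\cdot Hx$. For $0<r\le K$ let
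$$D_r=\{x\in\Omega:s(x)<r^2\},\qquad D_r^*=T(D_r)=\{y\in\Omega^*:y\cdot\nabla\psi(y)<r^2\}.$$
Both sets are star-shaped, and $D_K=\Omega$.

Let $R(r,\omega)$, for $\omega\in\mathbb S^{d-1}$, be the radial function of $D_r$, and put $\kappa=r\,\partial_r\log R$. Once the ray has reached $\partial\Omega$ we have $\kappa=0$. Before that, differentiating $s(R\omega)=r^2$ gives $\kappa=k(R\omega)$, where
$$k(x)=\frac{2s}{s+x\cdot Hx}.$$
In particular $\log R$ is Lipschitz in $\log r$. For bounded Borel $F$ and almost every $r$, polar coordinates give
$$r\frac{d}{dr}\int_{D_r}F=\int F(R\omega)\,\kappa R^d\,d\omega.\tag{5}$$
Define $R^*,\kappa^*,k^*$ in the same way for $D_r^*$. Write $\langle\cdot\rangle$ for the average with respect to $R^d\,d\omega$, a measure of total mass $d|D_r|$.

*Step 1: $\kappa$ is close to $1$.* For $y=Tx$, Cauchy–Schwarz gives $(x\cdot Hx)(y\cdot H^{-1}y)\ge s^2$. By the arithmetic–geometric mean inequality,
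$$k(x)k^*(y)=\frac{4s^2}{(s+x\cdot Hx)(s+y\cdot H^{-1}y)}\le1.$$
Since $T$ pushes $f$ to $g$, the function $r\mapsto\int_{D_r^*}g/k^*-\int_{D_r}fk$ is nondecreasing. By (5),
$$\int f(R\omega)\,\kappa^2R^d\,d\omega\le\int g(R^*\omega)\,(R^*)^d\,d\omega\le d\,|D_r^*|\sup_{D_r^*}g.$$
We have $\int_{D_r}f=\int_{D_r^*}g$, and both sets have diameter at most $Cr^\delta$ by Lemma 3(d). Hence
$$\langle\kappa^2\rangle\le\frac{\sup_{D_r}f}{\inf_{D_r}f}\cdot\frac{\sup_{D_r^*}g}{\inf_{D_r^*}g}\le1+Cr^{\alpha\delta}.\tag{6}$$
It follows that $\langle(\kappa-1)^2\rangle\le2(1-\langle\kappa\rangle)+Cr^{\alpha\delta}$. Also $r\,\partial_r\log|D_r|=d\langle\kappa\rangle$ by (5). Integrating, and applying Lemma 3(a) to $S(0,r^2)\supset D_r$, we obtain
$$\int_r^K\langle(\kappa-1)^2\rangle\frac{dt}t\le C+\frac2d\log\frac{K^d|D_r|}{r^d|\Omega|}\le C.\tag{7}$$

*Step 2: the radius of $D_r$.* Let $J(r)=\langle R\rangle$, which is $(d+1)/d$ times the mean of $|x|$ over $D_r$. We claim that $\max_\omega R\le CJ$.

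Put $S=S(0,r^2)$. Convexity gives $s(x/2)\le G(x,0)-G(x/2,0)$, so $\frac12S\subset D_r\subset S$. Let $z\in S$ have maximal norm. The set $(3z+S)/8$ lies in $\frac12S$, has volume at least $8^{-d}|D_r|$, and consists of points of norm at least $|z|/4$. This proves the claim.

Differentiating $J=\int R^{d+1}d\omega\big/\int R^d\,d\omega$ and using the claim gives
$$\Big|r\frac d{dr}\log\frac Jr\Big|=\Big|(d+1)\frac{\langle(\kappa-1)R\rangle}J-d\langle\kappa-1\rangle\Big|\le C\langle(\kappa-1)^2\rangle^{1/2}.$$
Integrate from $r$ to $K$. By (7), Cauchy–Schwarz and $J(K)\le K$,
$$\max_\omega R(r,\omega)\le Cr\exp\big(C\sqrt{\log(K/r)}\big)\le C_\varepsilon r^{2/(2+\varepsilon)}.$$
For $r=\sqrt{s(x)}$, the left side is at least $|x|$. $\square$

## 5. Continuity of the Hessian, with a polynomial loss

Let $M\ge1$ be the least number such that $M^{-1}I\le H\le MI$ on $\overline\Omega$. It is finite because the data are smooth.

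For positive definite matrices $A,B$, let $\operatorname{dist}(A,B)$ be the least $t\ge0$ with $e^{-t}A\le B\le e^tA$. This metric is invariant under congruence. On compact sets of positive definite matrices it is comparable to $\|A-B\|$.

**Lemma 5.** *For all $x,x'\in\overline\Omega$,*
$$\min\{1,\operatorname{dist}(H(x),H(x'))\}\le CM^2s(x,x')^{\alpha/2}.$$

The proof is an affine invariant version of Simon's scaling argument [S].

*Proof.* Let $N$ be the best constant that can replace $CM^2$. It is finite by smoothness. Suppose that $N/M^2\to\infty$ along a sequence of smooth $K$-admissible data. We omit the index of the sequence.

Choose distinct $x_0,x_1\in\Omega$ such that, with $r=s(x_0,x_1)^{1/2}$,
$$\theta:=\min\{1,\operatorname{dist}(H(x_0),H(x_1))\}\ge Nr^\alpha/2.$$
Then $M^2r^\alpha=o(\theta)$. Set
$$L=rH(x_0)^{-1/2},\qquad U=L^{-1}(\Omega-x_0),\qquad u(z)=r^{-2}G(x_0+Lz,Tx_0).$$
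We have $u(0)=0$, $\nabla u(0)=0$ and $D^2u(0)=I$. The quantity $s_u(z,z')=(z-z')\cdot(\nabla u(z)-\nabla u(z'))$ equals $r^{-2}s(x_0+Lz,x_0+Lz')$. Therefore
$$\min\{1,\operatorname{dist}(D^2u(z),D^2u(z'))\}\le2\theta\,s_u(z,z')^{\alpha/2}.\tag{8}$$
The point $z_1=L^{-1}(x_1-x_0)$ satisfies
$$s_u(0,z_1)=1,\qquad\operatorname{dist}(I,D^2u(z_1))\ge\theta.\tag{9}$$

*Step 1: compactness.* Cut a segment $[0,z]$ into $m$ equal pieces. The values of $s_u$ on the pieces are nonnegative and sum to $s_u(0,z)/m$. If $m\ge3^{2/\alpha}s_u(0,z)$, then by (8) the Hessian moves a distance at most $2/3$ across each piece. Hence
$$\operatorname{dist}(I,D^2u(z))\le C(1+s_u(0,z)).\tag{10}$$
Since $s_u(0,\cdot)$ increases along rays, integrating the Hessian gives
$$c|z|^2\le s_u(0,z)\le C|z|^2\qquad\text{whenever }s_u(0,z)\le1.$$
In particular $|z_1|\le C$. If $s_u(0,z)>1$, choose $\lambda\in(0,1)$ with $s_u(0,\lambda z)=1$. Then $\lambda|z|\ge c$, and Lemma 3(c) gives $s_u(0,z)\le C|z|^C$.

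For each fixed $R$, (10) now gives $C_R^{-1}I\le D^2u\le C_RI$ on the convex set $\overline U\cap B_R$. By (8), the functions
$$w=\theta^{-1}\big(u-|z|^2/2\big)$$
are bounded in $C^{2,\alpha}(\overline U\cap B_R)$.

*Step 2: the limit problem.* For $z\in\overline U\cap B_R$ and $x=x_0+Lz$, we have $Tx-Tx_0=rH(x_0)^{1/2}\nabla u(z)$. So
$$|x-x_0|+|Tx-Tx_0|\le C_Rr\sqrt M.$$
From $\det H=f/(g\circ T)$ we obtain, on the same set,
$$|\log\det D^2u|\le C_R(r\sqrt M)^\alpha=o(\theta).\tag{11}$$

For $z\in\partial U$, let $n(z)$ be the outer unit normal of $U$, and let $n^*(z)$ be that of $\nabla u(U)$ at $\nabla u(z)$. These are the normalizations of $L\nu(x)$ and $L^{-1}\nu^*(Tx)$. The condition number of $L$ is at most $M$, so on $\partial U\cap B_R$,
$$\operatorname{osc}n+\operatorname{osc}n^*\le C_RM(r\sqrt M)^\alpha=o(\theta).\tag{12}$$
Since $\nabla u$ maps boundary to boundary, $D^2u$ maps $n^\perp$ to $(n^*)^\perp$. Let $\Pi$ be the orthogonal projection onto $n^\perp$. By symmetry of $D^2u$,
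$$0=\Pi D^2u\,n^*=\Pi n^*+\theta\,\Pi D^2w\,n^*\qquad\text{on }\partial U.\tag{13}$$

Pass to a subsequence along which $\theta\to\theta_\infty\in[0,1]$. By (12), we may assume that the convex sets $U$ converge locally, together with their boundaries, to a set $U_\infty$ that is either $\mathbb R^d$ or a half-space. In the latter case, $n$ and $n^*$ converge to constant vectors $n_\infty$ and $n^*_\infty$.

By Step 1, we may also assume that $w\to w_\infty$ in $C^2_{\rm loc}(U_\infty)$, with $w_\infty\in C^{2,\alpha}_{\rm loc}(\overline{U_\infty})$. The uniform Hölder bound gives $D^2w(z)\to D^2w_\infty(z_\infty)$ whenever $z\in\overline U$ and $z\to z_\infty$. In particular $D^2w_\infty(0)=0$.

*Step 3: $w_\infty$ is a polynomial of degree at most two.*

Suppose first that $\theta_\infty>0$, and put $v=|z|^2/2+\theta_\infty w_\infty$. Then $D^2v>0$ on $\overline{U_\infty}$, and $\det D^2v=1$ by (11). If $U_\infty=\mathbb R^d$, the Jörgens–Calabi–Pogorelov theorem applies.

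If $U_\infty$ is a half-space, (13) shows that $D^2v\,n^*_\infty$ is parallel to $n_\infty$ on its boundary. So $n^*_\infty\cdot\nabla v$ is constant there. Moreover $n_\infty\cdot n^*_\infty\ne0$, because $D^2v>0$. Choose affine coordinates in which $U_\infty=\{z_d>0\}$ and $n^*_\infty$ is parallel to $e_d$. After subtracting a multiple of $z_d$, we have $\partial_dv=0$ on the boundary. The even reflection of $v$ is then a convex $C^2$ function on $\mathbb R^d$ with constant positive Hessian determinant, and the same theorem applies.

Suppose next that $\theta_\infty=0$. Dividing (11) and (8) by $\theta$ and passing to the limit gives
$$\Delta w_\infty=0,\qquad\|D^2w_\infty(z)\|\le2|z|^\alpha.$$
If $U_\infty=\mathbb R^d$, Liouville's theorem shows that $D^2w_\infty$ is constant, since $\alpha<1$.

If $U_\infty$ is a half-space, (13) gives $n^*_\infty=\pm n_\infty$. By (12) and (13), the oscillation of $\Pi D^2w\,n^*$ on $\partial U\cap B_R$ tends to zero. Hence the normal derivative of $w_\infty$ is affine on the boundary. After a rigid motion, $U_\infty=\{z_d>0\}$ and $\partial_dw_\infty(z',0)=b(z')$ with $b$ affine. The even reflection of $w_\infty-z_d\,b(z')$ is harmonic on $\mathbb R^d$, with Hessian $O(1+|z|^\alpha)$. Liouville's theorem applies again.

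In all cases $D^2w_\infty\equiv D^2w_\infty(0)=0$. Since $z_1$ is bounded, it follows that $D^2u(z_1)=I+o(\theta)$. This contradicts (9). $\square$

## 6. Proof of Theorem 2

Exchanging source and target does not change $M$. We may therefore assume that $v\cdot H(x_0)v=1/M$ for some $x_0\in\overline\Omega$ and some unit vector $v$.

Put $\ell=cM^{-3/\alpha}$ with $c$ small. Since $s(x_0,x)\le M|x-x_0|^2$, Lemma 5 gives $H\le e\,H(x_0)$ on $\overline\Omega\cap\overline B_\ell(x_0)$. Contracting $\Omega$ about $x_0$ by the factor $\ell/K$ shows that this set contains a ball of radius $\ell/K^2$.

Choose $x,x'$ in this ball with $x-x'=(\ell/K^2)v$. Lemma 4 with $\varepsilon=\alpha/6$ gives
$$c\,\ell^{2+\alpha/6}\le s(x,x')\le C\ell^2/M.$$
Since $\ell^{\alpha/6}$ is a constant multiple of $M^{-1/2}$, this says that $M\le C\sqrt M$. Hence $M\le C$, which completes the proofs of Theorems 2 and 1. $\square$

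**Remark (stability implies the Hessian bound).** This remark is not used above. Take smooth data with $d\ge2$, and suppose that $\|T_1-T\|_{L^2(f)}\le C_0W_2(g,g_1)$ for $f_1=f$ and all smooth $g_1$ near $g$.

Let $\xi\in C_c^\infty(\Omega)$, and let $\Phi_t$ be the flow of a field $b\in C_c^\infty(\Omega;\mathbb R^d)$ with $\operatorname{div}(fb)=0$. Take $T_1=T+t\nabla\xi$, and bound $W_2(g,g_1)$ by $\|T_1-T\circ\Phi_t\|_{L^2(f)}$. Letting $t\to0$ gives
$$\|\nabla\xi\|_{L^2(f)}\le C_0\|\nabla\xi-Hb\|_{L^2(f)}.$$
Rescaling at an interior point gives the same inequality on $\mathbb R^d$, with $f$ constant and $H=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ constant, where $\lambda_1\le\dots\le\lambda_d$.

For $\chi\in C_c^\infty(\mathbb R^d)$, choose $\xi=\partial_1\chi$ and $b=H^{-1}\nabla\xi-\operatorname{div}(H^{-1}\nabla\chi)\,e_1$. Plancherel's theorem gives $|\zeta_1||\zeta|\le C_0\lambda_1\,\zeta\cdot H^{-1}\zeta$ for every frequency $\zeta$. Taking $\zeta=\sqrt{\lambda_1}\,e_1+\sqrt{\lambda_d}\,e_d$ yields $\lambda_d\le4C_0^2\lambda_1$. Together with $\det H=f/(g\circ T)$, this bounds $H$ above and below.
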